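\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rm}{Remark}
\newtheorem{Exm}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ac}{\mathrel{\dot\sim}}
\newcommand{\wt}{\widetilde}

\title{A Short Proof of Yildiz's Almost-Concordance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yildiz showed that each non-trivial element of the fundamental group of a closed oriented $3$-manifold $Y$ gives rise to infinitely many almost-concordance classes of null-homotopic knots. We give a short proof that uses no $3$-manifold theory and constructs no knot invariant. An almost-concordance closes up to a $2$-sphere in $Y\times\R$, and a lift of this sphere to the universal cover can be slid off its translates. The theorem follows by counting intersection points.
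\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $Y$ is a smooth, connected, oriented $3$-manifold without boundary. It need not be compact. Knots $k,k'\subset Y$ are \emph{concordant} if $k\times\{0\}$ and $k'\times\{1\}$ cobound a smoothly embedded annulus in $Y\times[0,1]$, compatibly with their orientations. Following Celoria \cite{Ce}, we call them \emph{almost-concordant}, and write $k\ac k'$, if $k\#j$ is concordant to $k'\#j'$ for some knots $j,j'\subset S^3$.

For $g\in\pi_1(Y)$ and $n\geq0$, let $k_{g,n}$ be a knot made by running a band around $g$ and clasping its two ends with $n$ full twists. This is the construction of \cite[Figure 3]{Yi}, and we describe it precisely in Section~\ref{sec:proof}. All these knots are null-homotopic, and $k_{g,0}$ is the unknot.

\begin{Thm}\label{main}
Let $Y$ be as above.
\begin{enumerate}
\item[(a)] Suppose that $g\neq1$, $n\geq1$ and $k_{g,n}\ac k_{h,m}$. Then $m=n$, and $h$ is conjugate to $g$ or $g^{-1}$. In particular, $k_{g,1},k_{g,2},\dots$ represent infinitely many distinct almost-concordance classes in the free homotopy class of the unknot.
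\item[(b)] One can choose for every $g\neq1$ an infinite subfamily of the $k_{g,n}$ so that the subfamilies for $g$ and $h$ share no almost-concordance class whenever $h\notin\{g,g^{-1}\}$.
\end{enumerate}
\end{Thm}

\noindent For closed $Y$ this is \cite[Theorem 1]{Yi}, with one point made precise. Disjointness is asserted there for all $h\notin\{g,g^{-1}\}$. By (a), it holds for the entire families unless $h$ is conjugate to $g^{\pm1}$. Conjugate elements produce isotopic knots (Section~\ref{sec:conj}), so for them a choice as in (b) is needed. The other results of \cite{Yi}, on $S^1\times S^2$ and on the Mazur manifold, are not treated here.

Yildiz's proof uses Schneiderman's concordance invariant \cite{Sc}, which is Wall's self-intersection number of an immersed disk bounded by the knot. That invariant is shown to be well defined by combining the Sphere Theorem, through embedded generators of $\pi_2(Y)$, with the homotopy invariance of Wall's number, which rests on the analysis of regular and cusp homotopies in \cite{FQ}. One then checks that local knots do not change it. Friedl, Nagel, Orson and Powell \cite{FNOP} also obtain infinitely many null-homotopic classes. For spherical space forms they compare linking numbers of lifts in $S^3$ \cite[Proposition 7.1]{FNOP}, and for other manifolds they develop a more general covering link obstruction \cite[Section 8]{FNOP}. Further families are found in \cite{NOPP} by means of the $\tau$ invariant, and \cite{St} surveys what is known for other homotopy classes.

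The proof below needs only the ordinary integer intersection number, and it treats all $Y$ and all $g$ at once. It borrows several ideas. The knots and the disks they bound come from \cite{Sc,Yi}. Passing to the universal cover is the idea of \cite[Proposition 7.1]{FNOP}. The statement of Lemma~\ref{sphere} is, for immersions, the one that Schneiderman derives from the Sphere Theorem \cite[Section 3.2]{Sc}. We prove it instead by a translation, which is the familiar reason that linking numbers are concordance invariants. The count in that proof is one coefficient of Wall's formula relating intersections to self-intersections \cite[Theorem 5.2]{Wa}. Grant \cite{Gr} applies that formula in a product with $\R$ for a different purpose. Finally, trading local knots for singular points of an annulus is standard; see \cite{Ro} and \cite[Section 3]{Yi}.

\section{Double Points in the Universal Cover, Clasp Knots, and Proof of Theorem \ref{main}}\label{sec:proof}

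Two continuous maps of $S^2$ into an oriented $4$-manifold have an \emph{intersection number}, which is unchanged by homotopy of either map. If the maps meet in finitely many points, near which they are smooth and transverse, then it is the signed count of these points. (See \cite[Chapter 3]{GP}. Continuous maps can be smoothed away from these points without creating intersections, by compactness of $S^2$.)

Let $\wt Y$ be the universal cover of $Y$. The group $\pi_1(Y)$ acts freely on $\wt Y\times\R$, preserving orientation, with quotient $Y\times\R$. Call a continuous map $F$ of a disk or a $2$-sphere into $Y\times\R$ \emph{admissible} if it is injective except for finitely many double points, at each of which two smooth sheets cross transversally. Each double point has a sign, which does not depend on the order of the two sheets or on the orientation of the domain.

Choose a lift $\wt F$ to $\wt Y\times\R$. At a double point $F(p)=F(q)$ we have $\wt F(q)=g\wt F(p)$ for a unique $g\in\pi_1(Y)$. Exchanging $p$ and $q$ inverts $g$, so we say that the double point has \emph{label} $g^{\pm1}$. Any other lift has the form $c\wt F$, and its labels are those of $\wt F$ conjugated by $c$.

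\begin{Lem}\label{sphere}
Let $S\colon S^2\to Y\times\R$ be admissible, with lift $\wt S$, and let $g\neq1$. Then the signs of the double points labelled $g^{\pm1}$ add up to zero.
\end{Lem}

\begin{proof}
The spheres $\wt S$ and $g\wt S$ are compact, so translating one of them far enough in the $\R$ direction makes them disjoint. Their intersection number is therefore zero.

Now count their intersections before translating. These are the ordered pairs $(p,q)$ with $\wt S(q)=g\wt S(p)$. Since $g\neq 1$, such a pair has $p\neq q$, so it comes from a double point labelled $g^{\pm1}$. Each double point with this label gives exactly $r$ ordered pairs, where $r=1$ if $g\neq g^{-1}$ and $r=2$ if $g=g^{-1}$. The covering map is an orientation-preserving local diffeomorphism, so these intersections are transverse and have the sign of the double point. Hence $r$ times the sum of the signs is zero.
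\end{proof}

We now describe the knots. Fix a small solid cylinder around the basepoint of $Y$, with coordinates
\[
B=\{(z,s)\in\C\times\R \;:\; |z|\leq1,\ 0\leq s\leq1\}.
\]
Let $R\subset Y$ be an embedded band that meets $B$ exactly in its two ends, the segments $a=\{z=1\}$ and $b=\{z=-1\}$. We require that its core, run from $a$ to $b$ and closed up in $B$, represent $g$. Such a band is obtained by thickening a generic arc. The knot $k_{g,n}$ is the result of replacing the two segments $a,b\subset\partial R$ by the two helices
\[
s\longmapsto(\pm e^{2\pi i ns},\,s),\qquad 0\leq s\leq1.
\]
Any band, either orientation of the knot, and either handedness of the helices may be used. We suppress the rounding of corners, since only continuity matters away from double points.

\begin{Lem}\label{disk}
The knot $k_{g,n}\times\{0\}$ bounds an admissible disk $D$ in $Y\times[0,1]$ with exactly $n$ double points. They all have the same sign, and for a suitable lift they all have label $g^{\pm1}$.
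\end{Lem}

\begin{proof}
Straighten the helices inside $B$ by the linear homotopy
\[
s\longmapsto(\pm w(s,t),\,s),\qquad w(s,t)=(1-t)e^{2\pi i ns}+t,\qquad 0\leq t\leq1,
\]
keeping the rest of the knot fixed. This moves $k_{g,n}$ to $\partial R$. Let $D$ be the trace of the homotopy, capped off by $R\times\{1\}$.

The only double points of $D$ are where the sheets $z=w(s,t)$ and $z=-w(s,t)$ meet. This happens when $w=0$, that is, when $t=\frac12$ and $e^{2\pi i ns}=-1$. There are $n$ such points. At every one of them $\partial_sw=-\pi i n$ and $\partial_tw=2$, so they are transverse and have the same sign.

Let $\wt B$ be the lift of $B$ containing the basepoint of $\wt Y$. The band $R$ lifts to a band from $\wt B$ to $g\wt B$. In the corresponding lift of $D$, the first sheet lies in $\wt B\times\R$ and the second in $g\wt B\times\R$. So every double point has label $g^{\pm1}$.
\end{proof}

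\begin{proof}[Proof of Theorem \ref{main}]
(a) A local knot can be pulled tight: in a ball where $k$ is a diameter and $k\#j$ is a knotted arc, scale that arc down to the center, extending it by straight segments. This is a continuous family of embeddings from $k\#j$ to $k$, so its trace is injective. Stacking two such traces with a concordance, we see that $k_{g,n}\ac k_{h,m}$ yields a continuous injective annulus in $Y\times[0,1]$ from $k_{g,n}\times\{0\}$ to $k_{h,m}\times\{1\}$.

Cap off this annulus with the disks of Lemma~\ref{disk}, reflecting the first into $Y\times[-1,0]$ and translating the second into $Y\times[1,2]$. The result is an admissible sphere whose only double points are those of the two caps. Lift it so that the $n$ double points of the lower cap have label $g^{\pm1}$. Then the $m$ double points of the upper cap have label $(chc^{-1})^{\pm1}$ for a single $c\in\pi_1(Y)$.

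Within each cap all signs agree. By Lemma~\ref{sphere}, the $n\geq1$ double points below must be cancelled by double points above with the same label. Therefore $chc^{-1}=g^{\pm1}$ and $m=n$.

(b) The group $\pi_1(Y)$ is countable, so we may assign distinct primes $p_g$ to its elements. For $g$, take the knots $k_{g,n}$ with $n=p_g,p_g^2,p_g^3,\dots$. No twist number is used twice, so by (a) no two of the chosen knots are almost-concordant.
\end{proof}

\begin{Rm}
The annulus was only required to be continuous and injective. Thus Theorem~\ref{main} also holds for PL-concordance and for topological almost-concordance, with or without local flatness.
\end{Rm}

\begin{Exm}
Let $Y=\R P^3$, and let $g$ be the non-trivial element. This is the case $r=2$ of Lemma~\ref{sphere}. The two lifts of $D$ meet in $2n$ points of the same sign, so the two lifts of $k_{g,n}$ to $S^3$ have linking number $\pm2n$. Here the proof reduces to the linking number argument of \cite[Proposition 7.1]{FNOP}.
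\end{Exm}

\section{Conjugate Elements}\label{sec:conj}

This section is not needed for the proof. It explains why conjugacy appears in Theorem~\ref{main}(a).

Let $h=cgc^{-1}$. Drag $B$ around a loop in $Y$ and return it to its original position pointwise, which is possible because $Y$ is oriented. Isotopy extension gives a diffeomorphism of $Y$ that is isotopic to the identity and fixes $B$ pointwise. For a suitable loop it acts on $\pi_1(Y)$ as conjugation by $c$. It then takes a band for $g$ to a band for $h$ and fixes the helices. So every knot $k_{g,n}$ is isotopic to a knot $k_{h,n}$.

For instance, let $Y=(S^1\times S^2)\#(S^1\times S^2)$, whose fundamental group is free on $x$ and $y$. The elements $g=x$ and $h=yxy^{-1}$ produce the same knots, although $h\notin\{g,g^{-1}\}$. This agrees with Schneiderman's observation \cite[Section 1]{Sc} that his invariant is defined only up to conjugation.

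\end{document}
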